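\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\hw}{\widehat{w}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-optimality of two bounds]{Non-optimality of two bounds of Davenport and Schmidt for power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1969 Davenport and Schmidt bounded the two uniform exponents of approximation to $(\xi,\xi^2,\ldots,\xi^n)$ by essentially twice their Dirichlet values. Later refinements affect only terms of lower order. We lower the factor two in both bounds, in every large degree, for every transcendental power series $\xi$ over a field of characteristic zero. Consequently, such series are approximable by algebraic integers of degree $N$ with exponent $(1/2+c)N$, for an absolute $c>0$ and all large $N$. Over a perfect field of positive characteristic the same holds unless $\xi$ solves a differential equation $\xi'=f(\xi)$ with $f$ rational. The proofs attach polynomial vector fields to the best approximations and show that these fields must stabilize.
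\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J13, 11J61, 11J82}

\section{Introduction}

\subsection{Uniform exponents of approximation}

Let $n\geq 1$ be an integer and $\xi$ a transcendental real number. The exponent $\hw_n(\xi)$ is the supremum of the $w$ for which
\begin{equation} \label{eq:defw}
\max_{0\leq j\leq n}|a_j|\leq e^{H},\qquad |a_0+a_1\xi+\cdots+a_n\xi^n|\leq e^{-wH}
\end{equation}
has a non-zero integer solution for every large $H$. Likewise, $\hl_n(\xi)$ is the supremum of the $\lambda$ for which
\begin{equation} \label{eq:defl}
0<|x_0|\leq e^{H},\qquad \max_{1\leq j\leq n}|x_0\xi^j-x_j|\leq e^{-\lambda H}
\end{equation}
has an integer solution for every large $H$.

The same definitions apply to power series. Let $k$ be a field and put
\[
K=k(t),\qquad K_\infty=k((1/t)),\qquad |f|=e^{\deg f}\quad (f\in K_\infty).
\]
We then take $\xi\in K_\infty$ transcendental over $K$, and solve \eqref{eq:defw}, \eqref{eq:defl} in $k[t]$. In both settings Dirichlet's principle gives
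\begin{equation} \label{eq:diri}
\hw_n(\xi)\geq n,\qquad \hl_n(\xi)\geq \frac1n.
\end{equation}

\subsection{Two bounds by Davenport and Schmidt}

For general vectors, the optimality of an inequality between exponents can be tested with parametric geometry of numbers. Schleischitz~\cite{sch} did so for the transference inequalities of Bugeaud and Laurent~\cite{bula}, and Roy and Waldschmidt~\cite{rw} developed the theory for power series. On the Veronese curve $(\xi,\ldots,\xi^n)$ the successive minima can no longer be prescribed, and additional inequalities appear. The basic ones are
\begin{equation} \label{eq:ds} \tag{DS}
\hw_n(\xi)\leq 2n-1,\qquad\qquad \hl_{2n}(\xi)\leq \frac1n,
\end{equation}
proved for real numbers by Davenport and Schmidt~\cite{ds}. They differ from \eqref{eq:diri} by a factor close to two. The left estimate is a form of Gel'fond's transcendence criterion. The right one yields approximation by algebraic integers of degree $N$ with exponent about $N/2$.

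Roy~\cite{roy} showed that \eqref{eq:diri} can be strict for $n=2$. The bounds \eqref{eq:ds} were refined by Laurent~\cite{lau}, Bugeaud and Schleischitz~\cite{bs}, and Badziahin~\cite{bad}, among others. For real $\xi$ and large $n$ the strongest results in the literature are
\begin{equation} \label{eq:poels}
\hw_n(\xi)\leq 2n-\frac13 n^{1/3},\qquad
\hl_n(\xi)\leq \frac{1}{n/2+a\sqrt n+1/3},\quad a=\frac{1-\log 2}{2},
\end{equation}
due to Po\"els~\cite{po} and to Po\"els and Roy~\cite{pr}, respectively. The factor two survives in both. We know of no sharper general bounds for power series.

\section{Main result: The factor two can be lowered} \label{main}

From now on $k$ is a perfect field and $\xi\in K_\infty$ is transcendental over $K$. A prime on a power series denotes the derivative with respect to $t$. We call $\xi$ \emph{exceptional} if $k$ has positive characteristic and $\xi'\in K(\xi)$. In characteristic zero no series is exceptional.

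\begin{theorem} \label{t1}
If $\xi$ is not exceptional, then for every $n\geq 10^4$ we have
\[
\hw_n(\xi)\leq 2n-\left\lfloor \frac{n}{10^4}\right\rfloor .
\]
\end{theorem}

\begin{theorem} \label{t2}
If $\xi$ is not exceptional, then for every $n\geq 10^4$ we have
\[
\hl_{2n+1}(\xi)\leq\hl_{2n}(\xi)\leq \frac{1}{n+\lfloor n/10^4\rfloor}.
\]
\end{theorem}

The point is that the gain is linear in $n$, with a constant and a threshold that depend on neither $\xi$ nor $k$. We have not optimized the number $10^4$.

For $\alpha$ integral over $k[t]$, let $H(\alpha)$ be the largest absolute value of the coefficients of its minimal polynomial.

\begin{corollary} \label{cor}
Assume $\xi$ is not exceptional. Let $N>2\cdot 10^4$, put $n=\lfloor (N-1)/2\rfloor$ and let $\tau<n+\lfloor n/10^4\rfloor+1$. Then infinitely many $\alpha\in K_\infty$, integral over $k[t]$ and of degree $N$, satisfy $|\xi-\alpha|\leq H(\alpha)^{-\tau}$.
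\end{corollary}

We do not obtain the corresponding claims for real numbers, since one step of the proof differentiates with respect to $t$.

\begin{problem}
Do Theorems~\ref{t1}, \ref{t2} hold for all transcendental real numbers, possibly with another constant in place of $10^4$?
\end{problem}

The proofs run as follows. Suppose an exponent is very close to its bound in \eqref{eq:ds}. We show that at arbitrarily large scales there are then two polynomials that are extremely small at $\xi$: one of degree about $n$, and one of much smaller degree but much larger height. Such a pair consists of invariant curves of a polynomial vector field of small degree. Comparing consecutive pairs, we find that the degree of this field increases whenever the field changes. Hence it is eventually constant, and this makes $\xi$ exceptional.

Section~\ref{pre} collects three determinant estimates. Section~\ref{crit} contains the argument with vector fields, in the form of a criterion. Its hypotheses are verified in Sections~\ref{p1} and~\ref{p2}. Section~\ref{comments} relates the method to earlier work.

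\section{Polynomials and determinants} \label{pre}

\subsection{Notation}

Write $v(f)=-\deg f$ for $f\in K_\infty$, so that $v(f')\geq v(f)$. Subtracting an element of $k[t]$ from $\xi$ affects none of our claims, so we assume $v(\xi)\geq 0$.

Unless stated otherwise, a polynomial is an element of $k[t,X]$, and divisibility refers to this ring. We identify irreducible polynomials that differ by a constant factor. Partial derivatives are written $P_X$, $P_t$. For $P\neq 0$ put
\[
\deg P=\deg_X P,\qquad h(P)=\deg_t P,\qquad v(P)=v(P(\xi)).
\]
We call $h(P)$ the height of $P$. All three quantities are additive on products. We have $v(P)\geq -h(P)$, with equality if $\deg P=0$.

Polynomials of bounded degree and height form a finite-dimensional $k$-space, on which evaluation at $\xi$ is injective. Hence $v$ takes only finitely many values on its non-zero elements. Constants implied by $O(1)$ may depend on $\xi$ and $n$.

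\subsection{Resultants and relations}

We start with Liouville's inequality.

\begin{lemma} \label{liou}
Non-zero coprime polynomials $F,G$ satisfy
\[
\min\{v(F),v(G)\}\leq h(F)\deg G+h(G)\deg F .
\]
\end{lemma}

\begin{proof}
This is clear if one degree is zero. Otherwise the resultant is a non-zero element of $k[t]$. By row operations, one row of the Sylvester matrix can be made to consist of values $\xi^jF(\xi)$ and $\xi^jG(\xi)$. Expand along this row.
\end{proof}

The next lemma is the exact form of Siegel's lemma over $k[t]$, see Mahler~\cite{mah} or Forney~\cite{for}. The degree of a vector over $k[t]$ is the largest degree of its entries.

\begin{lemma} \label{sieg}
Consider a matrix over $k[t]$ with linearly independent rows, whose maximal minors have degree at most $\Delta$. Then $\Delta\geq 0$, and the kernel has a $K$-basis of vectors over $k[t]$ whose degrees sum to at most $\Delta$.
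\end{lemma}

We use it to control relations between three polynomials.

\begin{lemma} \label{syz}
Let $F_0,F_1,F_2$ be polynomials without common factor, of maximal degree $d\geq1$. Assume $h(F_0),h(F_1)\leq h_1\leq h_2$ and $h(F_2)\leq h_2$. There is a relation
\[
U_0F_0+U_1F_1+U_2F_2=0
\]
in which the polynomials $U_j$ have no common factor and $\mu=\max\deg U_j\leq d/2$. For any such relation, $s=\max h(U_j)$ satisfies
\begin{align}
(d-2\mu)s&\leq 2dh_2, \label{eq:syz1}\\
(d-2\mu)s&\leq (d-\mu)h_2+dh_1-\min_j v(F_j). \label{eq:syz2}
\end{align}
\end{lemma}

\begin{proof}
Existence follows by counting dimensions over $K$. Let $U=(U_0,U_1,U_2)$, and consider the $K$-linear map
\[
(K[X]_{<d-\mu})^3\longrightarrow K[X]_{<2d-\mu},\qquad V\longmapsto V_0F_0+V_1F_1+V_2F_2 .
\]
If $V$ is in its kernel, then the cross product $U\times V$ is a $K[X]$-multiple of $(F_0,F_1,F_2)$. It has degree less than $d$, so it vanishes. Thus the kernel consists of the $gU$ with $\deg g<d-2\mu$, and has dimension $d-2\mu$. It follows that the map is onto. By Gauss's lemma, every non-zero vector of the kernel with entries in $k[t,X]$ has height at least $s$.

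By Lemma~\ref{sieg}, it remains to bound the degrees of the maximal minors. They have size $2d-\mu$, which gives \eqref{eq:syz1}. For \eqref{eq:syz2}, use row operations to replace the row of constant terms by the row of values at $\xi$. Then expand, noting that at most $d-\mu$ columns come from $F_2$.
\end{proof}

Estimate \eqref{eq:syz1} does not involve $\xi$. It therefore also holds with the roles of $t$ and $X$ exchanged.

\section{A criterion in terms of polynomials of small degree} \label{crit}

Throughout this section $n\geq 10^4$, and we assume
\begin{equation} \label{eq:low}
v(R)\leq 1.005\,n\,h(R)+O(1)\qquad\text{for all } R\neq 0 \text{ with } \deg R\leq n/200 .
\end{equation}

\subsection{Statement of the criterion}

\begin{definition}
An irreducible polynomial $G$ of degree $m$ and height $\eta$ is \emph{attached} to the real number $H>0$ if
\[
1\leq m\leq \frac{n}{200},\qquad \eta\leq H,\qquad 0.9\,n\eta\leq v(G)\leq 1.01\,n\eta,\qquad v(G)\geq 25\,mH .
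\]
\end{definition}

\begin{proposition} \label{key}
Let $H_1<H_2<\cdots$ tend to infinity. Suppose that for all large $i$ there are irreducible polynomials $P_i,G_i$ such that
\begin{enumerate}
\item[(a)] $\deg P_i\leq 1.01\,n$ and $h(P_i)\leq H_i$;
\item[(b)] $G_i$ is attached to $H_i$;
\item[(c)] if $G_{i+1}\neq G_i$, then $v(P_i)\geq 10\,n\,h(G_{i+1})$.
\end{enumerate}
Then $\xi$ is exceptional.
\end{proposition}

We first record how attached polynomials are found, and that they repel other polynomials of small degree.

\begin{lemma} \label{extract}
Let $H$ be large. Suppose $1\leq \deg R\leq n/200$, $h(R)\leq H$ and
\[
v(R)\geq 0.9\,n\,h(R)+3H\deg R .
\]
Then some factor of $R$ is attached to $H$.
\end{lemma}

\begin{proof}
The function $v-0.9\,nh-3H\deg$ is additive, and it is at most $0$ on factors of degree zero. So some irreducible factor $G$, of degree $m\geq1$ and height $\eta$, has $v(G)\geq 0.9\,n\eta+3mH$. By \eqref{eq:low}, $\eta$ is large and $v(G)\leq 1.01\,n\eta$. Hence $3mH\leq (1-0.9/1.01)\,v(G)$, which gives $v(G)\geq 25\,mH$.
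\end{proof}

\begin{lemma} \label{sep}
Let $G$, of degree $m$ and height $\eta$, be attached to $H$.
\begin{enumerate}
\item[(i)] If $S$ is coprime to $G$, $\deg S\leq n/10$ and $h(S)\leq 22H$, then
\[
v(S)\leq \eta\deg S+m\,h(S).
\]
\item[(ii)] If $\widetilde G\neq G$ is attached to some $\widetilde H\geq H$, then $h(\widetilde G)>22H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\neq G$ be irreducible with $\deg F\leq n/10$. We claim that
\begin{equation} \label{eq:repel}
v(F)\geq v(G)\quad\Longrightarrow\quad h(F)>22H .
\end{equation}
Indeed, Lemma~\ref{liou} then gives $v(G)\leq m\,h(F)+n\eta/10\leq m\,h(F)+v(G)/9$. Thus $h(F)\geq \frac89\cdot 25H$.

In (i), each irreducible factor $F$ of $S$ has $v(F)<v(G)$ by \eqref{eq:repel}. Apply Lemma~\ref{liou} to $F,G$ and sum over the factors. In (ii) we have $\eta\leq \widetilde H$, so \eqref{eq:repel} for $\widetilde G$ in place of $G$ shows $v(G)<v(\widetilde G)$. Now apply \eqref{eq:repel} with $F=\widetilde G$.
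\end{proof}

The rest of the section proves Proposition~\ref{key}. Call a large index $i$ a \emph{switch} if $G_{i+1}\neq G_i$. There are infinitely many switches, since $v(G_i)\to\infty$.

\subsection{The vector field at a switch}

A vector field is an operator $D=A\,\partial_X+B\,\partial_t$ with coprime polynomials $A,B$. Its degree and height are the maxima of those of $A$ and $B$. We put
\[
v(D)=v\big(A(\xi)-B(\xi)\xi'\big).
\]
For any polynomial $F$, the chain rule gives
\begin{equation} \label{eq:chain}
(DF)(\xi)=\big(A(\xi)-B(\xi)\xi'\big)F_X(\xi)+B(\xi)\cdot\big(F(\xi)\big)'.
\end{equation}

\begin{lemma} \label{field}
Let $i$ be a switch, and let $G=G_{i+1}$ have degree $m$ and height $\eta$. There is a vector field $D_i$ with
\[
h(D_i)\leq 3H_i,\qquad v(D_i)\geq 9n\eta,\qquad G\mid D_iG,\qquad \deg D_i\leq 3m .
\]
\end{lemma}

\begin{proof}
Write $P=P_i$, $d=\deg P$, $h=h(P)$. By Lemma~\ref{sep}(ii) and (c),
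\begin{equation} \label{eq:gap}
\eta>22H_i\geq 22h,\qquad v(P)\geq 10\,n\eta>2dh .
\end{equation}
In particular $d\geq 1$.

\underline{Step 1}: Construction. Put $a=\lfloor 4d/5\rfloor$. We look for polynomials $A,B,C$ of degree at most $a$ and height at most $3h$ with
\[
AP_X+BP_t=CP .
\]
This is a linear system over $k$. The number of unknowns minus the number of equations is
\[
3(a+1)(3h+1)-(a+d+1)(4h+1)=h\,(5a+5-4d)+(2a+2-d)>0 .
\]
So there is a non-zero solution, and it has $(A,B)\neq(0,0)$. The greatest common divisor of $A,B$ has degree less than $d$, hence divides $C$. Dividing by it, we obtain a vector field $D$ with $DP=CP$. It has degree at most $0.81\,n$, and $A,B,C$ have height at most $3h$.

\underline{Step 2}: The value of $v(D)$. As $k$ is perfect and $P$ is irreducible, $P_X$ and $P_t$ are not both zero. If $P_X=0$, then $P_t(\xi)=(P(\xi))'$, so $v(P_t)\geq v(P)>2dh$. This contradicts Lemma~\ref{liou}. Hence $P_X\neq0$, and Lemma~\ref{liou} with \eqref{eq:gap} gives $v(P_X)\leq 2dh$. Now \eqref{eq:chain} with $F=P$ yields
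\[
v(D)\geq v(P)-3h-2dh\geq 9n\eta .
\]

\underline{Step 3}: Invariance of $G$. By \eqref{eq:chain} with $F=G$,
\[
v(DG)\geq \min\{v(D)-\eta,\; v(G)-3h\}\geq 0.89\,n\eta .
\]
If $G$ did not divide $DG$, then Lemma~\ref{liou} would give
\[
0.89\,n\eta\leq \eta\,(0.81\,n+m)+(\eta+3h)\,m\leq 0.83\,n\eta ,
\]
which is false. Hence $DG=C_GG$ for a polynomial $C_G$ of height at most $3h$.

\underline{Step 4}: The degree of $D$. We have found the relation
\[
AG_X+BG_t-C_GG=0 .
\]
Neither $A,B,C_G$ nor $G_X,G_t,G$ have a common factor. In the variable $t$, the first triple has degree at most $3h\leq\eta/6$, and the second has maximal degree $\eta$. So \eqref{eq:syz1}, with $t$ and $X$ exchanged, gives
\[
\tfrac23\,\eta\deg D\leq 2\eta m .
\]
Thus $D_i=D$ has all the required properties.
\end{proof}

\subsection{Stabilization}

Let $i<j$ be consecutive switches, so that $G=G_{i+1}=G_j$. Denote its degree and height by $m$ and $\eta$. Since $G$ is attached to $H_j$, we have
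\begin{equation} \label{eq:Hj}
\eta\leq H_j,\qquad mH_j\leq \frac{1.01}{25}\,n\eta .
\end{equation}
Let $(A_i,B_i)$ and $(A_j,B_j)$ be the coefficients of $D_i$ and $D_j$, and put
\[
W=A_iB_j-A_jB_i .
\]
Suppose $W\neq0$. Then $h(W)\leq 6H_j$ and $\deg W\leq \deg D_i+\deg D_j\leq 0.03\,n$. At $X=\xi$ we may write
\[
W=(A_i-B_i\xi')B_j-(A_j-B_j\xi')B_i .
\]
Since $h(G_{j+1})>\eta$, Lemma~\ref{field} and \eqref{eq:Hj} give
\[
v(W)\geq 9n\eta-3H_j\geq 8.8\,n\eta .
\]
Write $W=G^aS$ with $S$ coprime to $G$. By Lemma~\ref{sep}(i) and \eqref{eq:Hj},
\[
v(S)\leq 0.03\,n\eta+6mH_j\leq 0.3\,n\eta .
\]
As $v(G)\leq 1.01\,n\eta$, we conclude $a\geq 8$. Hence $\deg D_i+\deg D_j\geq 8m$. But $\deg D_i\leq 3m$, so
\[
\deg D_j>\deg D_i .
\]

If instead $W=0$, then $D_j$ is a constant multiple of $D_i$, because both fields have coprime coefficients. The degrees of the fields are bounded by $3n/200$. Therefore, up to constant factors, all $D_i$ with large $i$ equal a single field $D=A\,\partial_X+B\,\partial_t$. Since $v(D_i)\to\infty$, we get $A(\xi)=B(\xi)\xi'$. In particular $B\neq 0$, and
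\begin{equation} \label{eq:ode}
\xi'=f(\xi),\qquad f=A/B .
\end{equation}

\subsection{The characteristic is positive}

Let $G=G_{i+1}$ for a large switch $i$. Then $DG=CG$ with $h(C)\leq h(D)$. We have $v(G)\geq 0.9\,n\eta>2m\eta$, so as in Step~2 we find $G_X\neq0$ and $v(G_X)\leq 2m\eta$. Thus
\[
z=G(\xi)/G_X(\xi)
\]
satisfies $v(z)\to\infty$ as $i\to\infty$.

By \eqref{eq:chain} and \eqref{eq:ode}, the operator $D/B=f\,\partial_X+\partial_t$ differentiates values at $\xi$. Put $c=C/B$. The identity $fG_X+G_t=cG$ and its derivative in $X$ give
\[
\frac{(G(\xi))'}{G(\xi)}=c(\xi),\qquad
\frac{(G_X(\xi))'}{G_X(\xi)}=c(\xi)+c_X(\xi)z-f_X(\xi).
\]
Consequently
\[
z'/z=f_X(\xi)-c_X(\xi)\,z .
\]
Here $v(c_X(\xi))$ is bounded below independently of $i$. The coefficient of $t^{-1}$ on the left is the image of the integer $-v(z)$ in $k$. For large $i$, the coefficient on the right is that of the fixed series $f_X(\xi)$. So infinitely many integers have the same image in $k$, and $k$ has positive characteristic. Together with \eqref{eq:ode}, this proves Proposition~\ref{key}. \qed

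\section{Proof of Theorem~\ref{t1}} \label{p1}

Put $E=\lfloor n/10^4\rfloor\geq 1$, $\eps=E/n$ and $w=2n-E$. We assume $\hw_n(\xi)>w$ and verify the hypotheses of Proposition~\ref{key}. For every large $H$ there is a polynomial $Q\neq0$ with
\begin{equation} \label{eq:hyp1}
\deg Q\leq n,\qquad h(Q)\leq H,\qquad v(Q)\geq wH .
\end{equation}

\subsection{Polynomials of large degree}

The first lemma is the analogue of a result of Bugeaud and Schleischitz~\cite{bs}. It implies \eqref{eq:low}.

\begin{lemma} \label{lowdeg1}
If $R\neq0$ and $\deg R\leq m<n-E$, then $v(R)\leq (n+m)\,h(R)+O(1)$.
\end{lemma}

\begin{proof}
By additivity we may assume $R$ is irreducible and of large height. Take $Q$ as in \eqref{eq:hyp1} with $H=h(R)-1$. Then $Q$ is coprime to $R$, and $v(Q)>(n+m)\,h(R)$. Apply Lemma~\ref{liou}.
\end{proof}

Call an irreducible polynomial \emph{large} if its degree lies in $[n-E,n]$. By Lemma~\ref{lowdeg1}, for large $H$ every $Q$ in \eqref{eq:hyp1} factors as $Q=PR$, with $P$ large and $\deg R\leq E$. Put
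\[
\phi(P)=v(P)-(n+E)\,h(P).
\]
The same lemma gives $\phi(R)\leq O(1)$, hence $\phi(P)\geq (n-2E)H-O(1)$.

We can therefore choose large polynomials $P_1,P_2,\ldots$ along which $h$ and $\phi$ strictly increase, such that $\phi(P)\leq\phi(P_i)$ for all large $P$ with $h(P)<h(P_{i+1})$. Write $h_i=h(P_i)$ and $v_i=v(P_i)$. The $v_i$ increase as well. Taking $H=h_{i+1}-1$ for the lower bound, and Lemma~\ref{liou} for the upper bound, we obtain
\begin{equation} \label{eq:vi}
n(h_i+h_{i+1})-2Eh_{i+1}-O(1)\leq v_i\leq n(h_i+h_{i+1}).
\end{equation}

The next lemma describes the cofactors $R$ that occur below the height $h_j$.

\begin{lemma} \label{cof}
Let $j$ be large and $3\eps h_j\leq z\leq h_j/2$. There is $R\neq0$ with $\deg R\leq E$, $h(R)\leq h_j-z$ and
\begin{align}
v(R)&\geq n(h_j-h_{j-1}-2z)-Eh_j, \label{eq:cof1}\\
v(R)&\geq n(h(R)-z)-Eh_j. \label{eq:cof2}
\end{align}
\end{lemma}

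\begin{proof}
Take $Q=PR$ as above for $H=h_j-z$, so that
\[
v(P)+v(R)\geq 2n(h_j-z)-Eh_j .
\]
If $v(P)>v_{j-1}$, then Lemma~\ref{liou} gives $v_{j-1}\leq n(h_{j-1}+h_j)-3Eh_j$, contrary to \eqref{eq:vi}. Hence $v(P)\leq v_{j-1}\leq n(h_{j-1}+h_j)$, which proves \eqref{eq:cof1}. Applying Lemma~\ref{liou} to $P$ and $P_j$, we also get
\[
v(P)\leq n(h(P)+h_j)\leq n(2h_j-z-h(R)),
\]
which proves \eqref{eq:cof2}.
\end{proof}

\subsection{Polynomials of small degree}

\begin{lemma} \label{small}
For every large $i$ there is $R\neq0$ with $\deg R\leq 5E$, $h(R)\leq h_i$ and
\[
v(R)\geq \frac{nh_i}{30},\qquad v(R)\geq n\,h(R)-4Eh_i .
\]
\end{lemma}

\begin{proof}
Write $h=h_i$.

\underline{Case 1}: We have $h_j-h_{j-1}\geq h/25$ for some $2\leq j\leq i$. Then $j$ is large. Lemma~\ref{cof} with $z=3\eps h_j$ gives the claim, since $1/25-7\eps\geq 1/30$.

\underline{Case 2}: All these differences are less than $h/25$. Consider
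\[
g_a=h_i+h_{i-1}-h_{a+1}-h_a .
\]
As $a$ decreases from $i-1$ to $1$, this quantity grows from $0$ to more than $h/2$, in steps smaller than $2h/25$. So we can fix $a\leq i-2$ with $0.1\,h\leq g_a\leq 0.18\,h$. By \eqref{eq:vi}, the number $\Delta=n(h_i+h_{i-1})-v_a$ satisfies
\[
0.1\,nh\leq\Delta\leq 0.19\,nh .
\]

Apply Lemma~\ref{syz} to $(P_a,P_{i-1},P_i)$, and keep its notation $U_j,d,\mu,s$. Then \eqref{eq:syz2} gives
\[
(d-2\mu)s+\mu h+(n-d)h\leq\Delta .
\]
Thus $\mu\leq 0.19\,n$, so $d-2\mu\geq 0.6\,n$ and $s\leq h/3$. The same inequality now yields
\begin{equation} \label{eq:ns}
ns+\mu(h-2s)\leq\Delta ,
\end{equation}
and in particular $s\leq h/5$.

We have $U_0\neq0$, as otherwise $P_{i-1}$ would divide $U_2\neq0$. From the relation $U_0P_a=-U_1P_{i-1}-U_2P_i$ and \eqref{eq:vi} we get
\begin{equation} \label{eq:vU}
v(U_0)\geq v_{i-1}-s-v_a\geq \Delta-2Eh-s-O(1).
\end{equation}
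On the other hand, $v(U_0)\leq (n+\mu)s+O(1)$ by Lemma~\ref{lowdeg1}. Combined with \eqref{eq:ns}, these two estimates give
\[
\mu(h-3s)\leq 2Eh+s+O(1).
\]
Since $s\leq h/5$ and $\mu$ is an integer, we conclude $\mu\leq 5E$. Finally, \eqref{eq:vU} shows $v(U_0)\geq\Delta-3Eh$, where $\Delta\geq\max\{0.1\,nh,\,ns\}$. So $R=U_0$ is as required.
\end{proof}

The polynomial $R$ of Lemma~\ref{small} has positive degree, since $v(R)>0$. It satisfies
\[
n\,h(R)\leq 1.012\,v(R),\qquad 3h_i\deg R\leq 15Eh_i\leq 0.045\,v(R).
\]
Hence Lemma~\ref{extract} provides a polynomial $G_i$, of degree at most $5E$, attached to $H_i=h_i$. Conditions (a) and (b) hold.

\subsection{Verification of condition (c)}

Let $j$ be large and $G=G_j\neq G_{j-1}$. Put $h=h_j$ and $\eta=h(G)$. By Lemma~\ref{sep}(ii),
\begin{equation} \label{eq:jump}
22h_{j-1}<\eta\leq h .
\end{equation}
We show that $\eta$ is in fact much smaller than $h$.

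Given $z$ and $R$ as in Lemma~\ref{cof}, write $R=G^aS$ with $S$ coprime to $G$. Lemmas~\ref{lowdeg1} and~\ref{sep}(i) give
\[
v(R)\leq (n+5E)\,a\eta+E\eta+5E\,h(S)+O(1)\leq na\eta+6Eh+O(1).
\]
Comparing with \eqref{eq:cof1}, we see that $a\eta$ lies in the interval
\[
[\,h-h_{j-1}-2z-8\eps h,\; h-z\,].
\]
For $z=3\eps h$ and for $z=h_{j-1}+15\eps h$, this gives the disjoint intervals
\[
[\,h-h_{j-1}-14\eps h,\; h-3\eps h\,],\qquad
[\,h-3h_{j-1}-38\eps h,\; h-h_{j-1}-15\eps h\,].
\]
Each contains a multiple of $\eta$, so $\eta\leq 3h_{j-1}+35\eps h$. By \eqref{eq:jump} we infer $\eta\leq 41\eps h$. Now \eqref{eq:vi} yields
\[
v_{j-1}\geq (n-2E)h-O(1)\geq 10\,n\eta ,
\]
which is (c). By Proposition~\ref{key}, $\xi$ is exceptional. This proves Theorem~\ref{t1}. \qed

\section{Proof of Theorem~\ref{t2}} \label{p2}

Keep $E=\lfloor n/10^4\rfloor$ and $\eps=E/n$. The first inequality of the theorem is trivial. We assume $\hl_{2n}(\xi)>1/(n+E)$ and again verify the hypotheses of Proposition~\ref{key}.

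\subsection{Hankel matrices}

Let $\mathbf x=(x_0,\ldots,x_N)\in k[t]^{N+1}$ with $x_0\neq0$. We say that $\mathbf x$ has \emph{size} $Y=\deg x_0$, and that it has \emph{quality} $\ell>0$ if $v(x_j-x_0\xi^j)\geq\ell$ for all $j$. We regard $\mathbf x$ as the linear form on $K[X]_{\leq N}$ that maps $X^j$ to $x_j$. For polynomials $F$ we then have
\begin{equation} \label{eq:form}
v\big(\mathbf x(F)-x_0F(\xi)\big)\geq \ell-h(F).
\end{equation}
Define an increasing sequence of $K$-spaces by
\[
V_j=\{F\in K[X]_{\leq j}:\ \mathbf x(X^iF)=0\ \text{ for } 0\leq i\leq N-j\}.
\]
None of them contains $1$.

\begin{lemma} \label{hank}
Let $\mathbf x$ have size $Y$ and quality $\ell$.
\begin{enumerate}
\item[(i)] Every non-zero polynomial $F\in V_j$ satisfies $v(F)+h(F)\geq Y+\ell$.
\item[(ii)] If $j\leq N/2$ and $V_j=0$, then $Y\geq j\ell$. Moreover $V_{N-j}$ has a basis of $N-2j$ polynomials whose heights sum to at most $Y-j\ell$.
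\item[(iii)] Suppose the least $d$ with $V_d\neq0$ satisfies $d\leq N/2$. Let $R\in V_d$ have coprime coefficients in $k[t]$. Then $R$ divides every polynomial in $V_{N-d+1}$, and
\[
(N-2d+2)\,h(R)\leq Y-(d-1)\ell .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) is \eqref{eq:form} with $\mathbf x(F)=0$.

For (ii), consider the matrix $(x_{a+b})$ with $0\leq a\leq j$ and $0\leq b\leq N-j$. Its left and right kernels are $V_j$ and $V_{N-j}$. Subtracting $\xi^a$ times row $0$ from row $a$, we see that its maximal minors have degree at most $Y-j\ell$. Apply Lemma~\ref{sieg}.

For (iii), use (ii) with $j=d-1$. The space $V_{N-d+1}$ contains $R\cdot K[X]_{\leq N-2d+1}$ and has the same dimension. So the two spaces coincide, and each polynomial in a basis has height at least $h(R)$.
\end{proof}

By assumption, for $N=2n$ and every large $\ell$ there is a vector $\mathbf x_\ell$ of quality $\ell$ and size $Y\leq (n+E)\ell$. The next lemma implies \eqref{eq:low}.

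\begin{lemma} \label{lowdeg2}
If $R\neq0$ and $\deg R\leq n-E$, then $v(R)\leq (n+E)\,h(R)+O(1)$.
\end{lemma}

\begin{proof}
We may assume $R$ is irreducible, of degree $m\geq1$ and large height $\eta$. Put $\ell=\eta+1$ and suppose $v(R)>(n+E)\ell$. By \eqref{eq:form}, the elements $\mathbf x_\ell(X^iR)$ of $k[t]$ have positive valuation, so they vanish. Thus $R\in V_m$. Since $R$ is irreducible, it is the polynomial of Lemma~\ref{hank}(iii), and $d=m$. Hence
\[
(2n-2m+2)\,\eta\leq (n+E-m+1)(\eta+1).
\]
As $m\leq n-E$, this fails for large $\eta$.
\end{proof}

\begin{lemma} \label{rank}
For large $\ell$, the vector $\mathbf x_\ell$ has $V_{n-E}=0$, and its size satisfies
\[
(n-E)\ell\leq Y\leq (n+E)\ell .
\]
\end{lemma}

\begin{proof}
Suppose $V_{n-E}\neq0$, and take $d\leq n-E$ and $R$ as in Lemma~\ref{hank}(iii). Put $Z=Y+\ell$, so that $Z\leq (n+E+1)\ell$. Lemmas~\ref{hank}(i) and~\ref{lowdeg2} give $Z\leq (n+E+1)\,h(R)+O(1)$. In particular $h(R)$ is large. On the other hand,
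\[
(2n-2d+2)\,h(R)\leq Z-d\ell\leq \Big(1-\frac{d}{n+E+1}\Big)Z\leq (n+E+1-d)\,h(R)+O(1),
\]
so $h(R)=O(1)$, a contradiction. The lower bound for $Y$ follows from Lemma~\ref{hank}(ii).
\end{proof}

\subsection{Polynomials of large and of small degree}

\begin{lemma} \label{bigP}
For every large $\ell$ there is an irreducible $P$ with
\[
\deg P\leq n+3E,\qquad h(P)\leq\ell,\qquad v(P)\geq n\,h(P)+0.3\,n\ell .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{hank}(ii) to $\mathbf x_\ell$ with $j=n-3E$. The space $V_{n+3E}$ has a basis of $6E$ polynomials whose heights sum to at most $4E\ell$. One of them, say $Q$, has $h(Q)\leq 2\ell/3$. By Lemmas~\ref{hank}(i) and~\ref{rank} we have $v(Q)\geq (n-E)\ell$. Hence
\[
v(Q)-(n+E)\,h(Q)\geq 0.33\,n\ell .
\]
By Lemma~\ref{lowdeg2}, the factors of $Q$ of degree at most $n-E$ contribute at most $O(1)$ to the left-hand side. So $Q$ has exactly one other irreducible factor, and we take it as $P$.
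\end{proof}

\begin{lemma} \label{smallR}
Let $P$ be as in Lemma~\ref{bigP}, and put $T=v(P)/(n-2E)$. There is a polynomial $R$ with
\[
1\leq\deg R\leq 11E,\qquad h(R)\leq 4\eps T,\qquad v(R)\geq 0.9\,n\,h(R)+50\,T\deg R .
\]
\end{lemma}

\begin{proof}
We have $T\geq0.3\,\ell$. The proof of Lemma~\ref{bigP} gives $h(P)\leq 2\ell/3$, so $v(P)\geq 1.45\,n\,h(P)$ and $h(P)\leq 0.7\,T$.

The idea is to apply $P$ to a vector whose size only just exceeds $v(P)$. Define
\[
y_j=\mathbf x_T(X^jP),\qquad 0\leq j\leq n-3E .
\]
Let $x_0$ be the first coordinate of $\mathbf x_T$. By \eqref{eq:form} we have $v(y_j-x_0P(\xi)\xi^j)\geq0.3\,T$. By Lemma~\ref{rank}, the degree of $x_0P(\xi)$ lies between $ET$ and $3ET$. So the vector $\mathbf y=(y_j)$ has $y_0\neq0$, size $Z\leq 3ET$ and quality $0.3\,T$.

Apply Lemma~\ref{hank} to $\mathbf y$. By (ii), the least $d$ with $V_d\neq0$ satisfies $d\leq 10E+1$. With $R$ as in (iii), we have $1\leq\deg R\leq d$ and
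\begin{equation} \label{eq:hR}
(n-3E-2d+2)\,h(R)\leq Z-0.3\,(d-1)T .
\end{equation}
In particular $h(R)\leq 3ET/(n-23E)\leq 4\eps T$. Combining \eqref{eq:hR} with (i) gives
\begin{equation} \label{eq:vR}
v(R)\geq (n-3E-2d+1)\,h(R)+0.3\,dT\geq 0.99\,n\,h(R).
\end{equation}
The first inequality in \eqref{eq:vR} and Lemma~\ref{lowdeg2} show
\[
0.3\,dT\leq (4E+2d)\,h(R)+O(1).
\]
Since $2d\,h(R)\leq 0.001\,dT$, we get $0.29\,dT\leq 4E\,h(R)$, hence $50\,dT\leq 0.07\,n\,h(R)$. Together with \eqref{eq:vR}, this proves the lemma.
\end{proof}

\subsection{Conclusion}

Start with a large number $H_1$. Given $H_i$, let $P_i$ be the polynomial of Lemma~\ref{bigP} for $\ell=H_i$. Let $T_i$ and $R_i$ be as in Lemma~\ref{smallR}, and put $H_{i+1}=4T_i\geq 1.2\,H_i$. By Lemma~\ref{extract}, some factor $G_{i+1}$ of $R_i$ is attached to $H_{i+1}$. Thus (a) and (b) hold. Condition (c) follows from
\[
v(P_i)=(n-2E)T_i\geq 40\,\eps nT_i\geq 10\,n\,h(G_{i+1}).
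\]
By Proposition~\ref{key}, $\xi$ is exceptional. This proves Theorem~\ref{t2}. \qed

\subsection{Deduction of Corollary~\ref{cor}}

We follow the transference argument of~\cite{ds}. By Theorem~\ref{t2} we can choose $\lambda>\hl_{N-1}(\xi)$ with $1+1/\lambda>\tau$. For arbitrarily large $H$, the system \eqref{eq:defl} in degree $N-1$ has no solution. By Mahler's duality theorem~\cite{mah}, there are then $N$ linearly independent polynomials $Q_j$ of degree less than $N$ with
\[
h(Q_j)\leq\lambda H+O(1),\qquad v(Q_j)\geq H-O(1).
\]
Let $M=\lfloor\lambda H\rfloor+C$ with a large constant $C$. Write
\[
t^M(X-\xi)-\xi^N-t=t^2\sum_j\theta_jQ_j,\qquad \theta_j\in K_\infty .
\]
Let $a_j\in k[t]$ be the polynomial part of $\theta_j$, and put $P=X^N+t+t^2\sum_j a_jQ_j$. Then $P$ is irreducible by Eisenstein's criterion. The coefficients of $P-t^M(X-\xi)$ have degree less than $M$, so $h(P)=M$. Moreover $v(P)\geq H-O(1)$. By Hensel's lemma, $P$ has a root $\alpha\in K_\infty$ with
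\[
v(\xi-\alpha)\geq M+H-O(1)\geq\tau M
\]
once $H$ is large. Since $H(\alpha)=e^M$, the corollary follows. \qed

\section{Final comments relating to work of Kolchin, Osgood, Po\"els and Roy} \label{comments}

Passing to large irreducible factors, and replacing the resultant by determinants formed from more than two polynomials, are ideas of Po\"els~\cite{po}. The linear algebra in Lemma~\ref{syz} is that of the $\mu$-bases of Cox, Sederberg and Chen~\cite{csc}. What we add in Section~\ref{p1} is control of the height of the relation, which shows that one of its coefficients is itself very small at $\xi$.

Hankel matrices of simultaneous approximations go back to~\cite{ds}. Statements close to Lemmas~\ref{hank}--\ref{rank} appear for real numbers in~\cite{lau}, \cite{bb}, \cite{bad}, \cite{pr}.

Differential equations were brought into the approximation of power series by Kolchin~\cite{kol}, and the last step of Section~\ref{crit} is a variant of his argument. Osgood~\cite{osg} improved Liouville's inequality by attaching a differential equation of low degree to an algebraic series. In positive characteristic he had to exclude solutions of Riccati equations, and Lasjaunias and de Mathan~\cite{lm} narrowed this exception. Steps~1--3 of Lemma~\ref{field} are in Osgood's spirit, and Step~4 is related to the bounds of du Plessis and Wall~\cite{dw}.

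In our situation the algebraic series varies with the scale, and we cannot rule out an invariant curve at any single scale. This is why we compare the fields belonging to consecutive scales. The analogy with~\cite{osg}, \cite{lm} suggests a last question.

\begin{problem}
Let $k$ be finite and $n$ large. Which solutions of equations $\xi'=f(\xi)$, if any, violate the bounds of Theorems~\ref{t1}, \ref{t2}?
\end{problem}

\end{document}
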